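\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Weak and strong moments by resampling]{A short proof of the comparison
of weak and strong moments for independent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lata{\l}a and Strzelecka proved that the $p$-th moment of a norm of a random
vector is controlled by its mean and the weak $p$-th moment, if the coordinates
are independent, centered and satisfy $\|X_i\|_{2q}\le\alpha\|X_i\|_q$ for
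$q\ge2$. We give a short, self-contained proof, based on an elementary reverse
hypercontractive inequality. It yields a constant polynomial in $\alpha$, as
well as a version of the theorem without any assumption on the growth of moments.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

For a non-empty set $T\subset\R^n$ put $\|x\|_T:=\sup_{t\in T}|\langle t,x\rangle|$.
The \emph{strong} and \emph{weak} moments of order $p\ge1$ of a random vector
$X$ in $\R^n$ are
\[
M_p(X):=\bigl(\Ex\|X\|_T^p\bigr)^{1/p}
\qquad\text{and}\qquad
\sigma_p(X):=\sup_{t\in T}\bigl(\Ex|\langle t,X\rangle|^p\bigr)^{1/p}.
\]
Strong moments govern the tails of $\|X\|_T$, while weak moments involve one
linear form at a time and are much easier to estimate. Clearly
$M_p(X)\ge\max\{M_1(X),\sigma_p(X)\}$, and one would like to know when
\begin{equation}
\label{eq:ws}
M_p(X)\le C\bigl(M_1(X)+\sigma_p(X)\bigr)
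\end{equation}
with $C$ independent of $n$, $p$ and $T$. For independent symmetric coordinates,
\eqref{eq:ws} is due to Dilworth and Montgomery-Smith \cite{DMS} in the case of
random signs, to Lata{\l}a \cite{La} in the case of log-concave tails (see also
\cite{SST}), and to Lata{\l}a and Tkocz \cite{LT} when
$\|X_i\|_q\le C\frac qp\|X_i\|_p$ for $q\ge p\ge2$. A recent preprint of Zhang
\cite{Zh} treats all log-concave vectors. In each of these cases the coordinates
are exponentially integrable. The following theorem of Lata{\l}a and Strzelecka
\cite[Theorem 1.1]{LS}, stated here with an explicit constant, also admits
heavier tails, such as $\exp(-s^r)$ with $0<r<1$.

\begin{theorem}
\label{thm:main}
Let $\alpha\ge1$. Suppose that the coordinates of $X$ are independent and
centered, and that
\begin{equation}
\label{eq:doubling}
\|X_i\|_{2q}\le\alpha\|X_i\|_q<\infty\qquad\text{for all $q\ge2$ and $i\le n$}.
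\end{equation}
Then, for all $p\ge1$ and all non-empty $T\subset\R^n$,
\[
M_p(X)\le 2^{14}\alpha^5\bigl(M_1(X)+\sigma_p(X)\bigr).
\]
\end{theorem}

Taking $\alpha\ge1$ is no restriction, since otherwise \eqref{eq:doubling}
forces $X=0$.

The proof in \cite{LS} starts from the theorem of Lata{\l}a and Tkocz and
transfers it to powers of the coordinates, for unconditional sets $T$.
Unconditionality is then removed with the help of the theorem of Dilworth and
Montgomery-Smith, Hitczenko's bound for moments of Bernoulli sums and
Talagrand's comparison theorem for Bernoulli processes. We know of no other
proof in the literature.

The purpose of this note is to give a direct argument. It uses none of these
four results and no concentration inequality, and it treats all sets $T$ at
once. Its only ingredients are the concavity of one explicit function of a real
variable, symmetrization, and the inequalities of Jensen, H\"older and Markov.
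The assumption \eqref{eq:doubling} enters only at the very end, when we deduce
Theorem \ref{thm:main} from the following statement.

\begin{theorem}
\label{thm:square}
Let $p\ge1$. Suppose that each of the vectors $X$ and $Y$ has independent
symmetric coordinates, that $Y_i\in L_p$, and that
\begin{equation}
\label{eq:square}
\Pr(|X_i|>s)\le\Pr(|Y_i|>s)^2\qquad\text{for all $s\ge0$ and $i\le n$}.
\end{equation}
Then, for all non-empty $T\subset\R^n$,
\[
M_p(X)\le 19M_1(Y)+128\sigma_p(Y).
\]
\end{theorem}

The idea is to fix a point and resample some of its coordinates, choosing large
coordinates so rarely that the change is dominated by $Y$, whatever the starting
point. Testing against a single $t\in T$ then shows that the norm is unlikely to
drop by much more than $\sigma_p(Y)$. This is a bound on a moment of order $-p$,
and reverse hypercontractivity turns it into the desired estimate.

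Reverse hypercontractivity was discovered by Borell \cite{Bo}. Mossel,
Oleszkiewicz and Sen \cite{MOS} established it for resampling with a fixed
probability on a general product space, and Liu, van Handel and Verd\'u
\cite{LHV} used it as a substitute for concentration of measure in information
theory. Our resampling probability depends on the point and is not bounded away
from zero, so we prove the required one-dimensional inequality by hand. Its
tensorization is the usual one.

\begin{remark}
\label{rem:constant}
The constant recorded in the first arXiv version of \cite{LS} is
$C^{\log_2^2\alpha}$, so Theorem \ref{thm:main} improves the dependence on
$\alpha$. On the other hand, the constant cannot be smaller than $\alpha/4$.
In particular, the square in \eqref{eq:square} cannot be omitted.
\end{remark}

Indeed, let $n=\lfloor\alpha^2\rfloor$, let $T$ be the standard basis, and let
$X_i$ be independent and symmetric, with values in $\{-1,0,1\}$ and
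$\Pr(X_i\ne0)=\alpha^{-4}$. Then \eqref{eq:doubling} holds and $r:=\Pr(X\ne0)$
lies between $\alpha^{-2}/4$ and $\alpha^{-2}$. Hence
$M_2(X)=\sqrt r\ge1/(2\alpha)$, whereas
$M_1(X)+\sigma_2(X)=r+\alpha^{-2}\le2\alpha^{-2}$.

\medskip

{\bf Open question.} Does Theorem \ref{thm:main} hold with a constant linear
in $\alpha$?

\medskip

Section \ref{sec:rh} contains the reverse hypercontractive inequality.
Theorem \ref{thm:square} is proved in Section \ref{sec:square} and
Theorem \ref{thm:main} in Section \ref{sec:doubling}.

From now on $T$ is finite. The general case follows by monotone convergence,
since every $T\subset\R^n$ has a countable dense subset. We write
$\ve=(\ve_i)_{i\le n}$ for independent symmetric signs, independent of everything
else. Vectors are multiplied coordinatewise, so that $\ve X=(\ve_iX_i)_{i\le n}$.

\section{A reverse hypercontractive inequality}
\label{sec:rh}

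Let $\lambda$ be the uniform probability measure on $I:=(-1,1)\setminus\{0\}$ and
let $V,V'$ be independent vectors with law $\lambda^n$. For $u\in I^n$ define the
resampled point $R=R(u)$ by
\begin{equation}
\label{eq:R}
R_i:=\begin{cases}V_i&\text{if }|V_i'|\le|u_i|,\\ u_i&\text{otherwise},\end{cases}
\end{equation}
and put $K_ng(u):=\Ex g(R(u))$. The operator $K_n$ acts in each variable as
\[
K_1g(u)=(1-|u|)g(u)+|u|\int g\,d\lambda .
\]
We need two more symmetric probability measures on $I$:
\[
d\mu:=2|u|\,d\lambda,\qquad d\nu:=w\,d\lambda,\quad\text{where }
w(u):=2|u|(1-|u|)+\tfrac23\in\bigl[\tfrac23,\tfrac76\bigr].
\]
(The measure $\nu$ is the law of a $\mu$-distributed point after resampling.)

\begin{proposition}
\label{prop:rh}
For every bounded Borel function $g\colon I^n\to(0,\infty)$,
\begin{equation}
\label{eq:rh}
\int\frac{d\mu^n}{K_ng}\le\exp\Bigl(-\int\log g\,d\nu^n\Bigr).
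\end{equation}
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\inf g>0$.

Let $n=1$. By homogeneity we may also assume that $\int g\,d\lambda=1$.
Fix $u\in I$, write $\theta=|u|$, and consider
\[
\psi(z):=\frac{2\theta}{(1-\theta)z+\theta}+w(u)\log z,\qquad z>0.
\]
The AM--GM inequality $(x+y)^3\ge\frac{27}{4}x^2y$, with $x=(1-\theta)z$ and
$y=\theta$, gives
\[
\psi''(z)=\frac{4\theta(1-\theta)^2}{((1-\theta)z+\theta)^3}-\frac{w(u)}{z^2}
\le\Bigl(\frac{16}{27}-\frac23\Bigr)\frac1{z^2}<0 .
\]
Therefore $\psi(z)\le\psi(1)+\psi'(1)(z-1)=2|u|+\frac23(z-1)$. Putting $z=g(u)$
and integrating with respect to $\lambda$, we get
\[
\int\frac{d\mu}{K_1g}+\int\log g\,d\nu\le1 .
\]
Since $1-x\le e^{-x}$, this proves \eqref{eq:rh} for $n=1$.

Now let $n>1$ and argue by induction. For $u\in I^{n-1}$ and $v\in I$ put
\[
h(u,v):=K_{n-1}[g(\cdot,v)](u),\qquad H(v):=\int\frac{d\mu^{n-1}(u)}{h(u,v)} .
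\]
Then $K_ng(u,\cdot)=K_1[h(u,\cdot)]$, so the case $n=1$ and Jensen's inequality give
\[
\int\frac{d\mu(v)}{K_ng(u,v)}
\le\exp\Bigl(\int\log\frac1{h(u,v)}\,d\nu(v)\Bigr)
\le\exp\Bigl(\int\log H\,d\nu\Bigr)\int\frac{d\nu(v)}{H(v)h(u,v)} .
\]
Integrate with respect to $\mu^{n-1}$. The last factor has integral $1$, and
$\log H(v)\le-\int\log g(\cdot,v)\,d\nu^{n-1}$ by the induction hypothesis.
This yields \eqref{eq:rh}.
\end{proof}

\section{The case of squared tails}
\label{sec:square}

We first recall the symmetrization and contraction principles
(cf.\ \cite[Lemmas 6.3 and 4.6]{LeT}), with their standard proofs.

\begin{lemma}
\label{lem:standard}
Let each of the vectors $\xi$ and $\eta$ have independent integrable coordinates,
and let $p,A,B\ge1$.
\begin{itemize}
\item[(i)] We have $M_p(\xi-\Ex\xi)\le2M_p(\ve\xi)$. If $\Ex\xi=0$, then also
$M_p(\ve\xi)\le2M_p(\xi)$.
\item[(ii)] If $\Pr(|\xi_i|>Bs)\le A\Pr(|\eta_i|>s)$ for all $s\ge0$ and $i\le n$,
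then $M_p(\ve\xi)\le AB\,M_p(\ve\eta)$.
\end{itemize}
The same statements hold for $\sigma_p$.
\end{lemma}

\begin{proof}
If $\xi'$ is an independent copy of $\xi$, then $\xi-\xi'$ and $\ve(\xi-\xi')$
have the same law. Thus (i) follows from Jensen's inequality and the triangle
inequality.

The function $\Phi(x):=\Ex\|\ve x\|_T^p$ is convex and even in each variable,
hence non-decreasing in each $|x_i|$. Let $\delta_i\in\{0,1\}$ have mean $1/A$ and
be independent of each other and of $\xi$. Then $|\delta_i\xi_i|$ is stochastically
dominated by $B|\eta_i|$, so $\Ex\Phi(\xi/A)\le\Ex\Phi(\delta\xi)\le\Ex\Phi(B\eta)$.
This is (ii). For $\sigma_p$, apply (i) and (ii) to one-point sets $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
For $v\in I$ let $f_i(v):=\sgn(v)\inf\{s\ge0\colon\Pr(|Y_i|>s)\le|v|\}$. The
function $f_i$ is odd, $|f_i(v)|$ is non-increasing in $|v|$, and for $s\ge0$,
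\begin{equation}
\label{eq:quantile}
|f_i(v)|>s\iff|v|<\Pr(|Y_i|>s).
\end{equation}
Thus $f_i$ has the law of $Y_i$ under $\lambda$. For $u\in I^n$ put
\[
f(u):=\bigl(f_i(u_i)\bigr)_{i\le n},\qquad
m(u):=\Ex f(R(u))=\bigl((1-|u_i|)f_i(u_i)\bigr)_{i\le n}.
\]

\textbf{Step 1.} Let $U$ have law $\mu^n$; we compare $X$ with $m(U)$.
Given $s\ge0$, let $r=\Pr(|Y_i|>2s)$. The event $\{|U_i|<r/2\}$ has probability
$r^2/4$, and on this event $|m_i(U)|>s$ by \eqref{eq:quantile}. Hence
$\Pr(|X_i|>2s)\le r^2\le4\Pr(|m_i(U)|>s)$. The coordinates of $m(U)$ are
independent and symmetric, so Lemma \ref{lem:standard}(ii) gives
\begin{equation}
\label{eq:step1}
M_p(X)\le8M_p(m(U)).
\end{equation}

\textbf{Step 2.} Fix $u\in I^n$, and let $R=R(u)$ and $D:=f(R)-f(u)$.
The coordinates of $D$ are independent. By \eqref{eq:R}, $D_i=0$ unless
$|V_i'|\le|u_i|$, and in that case $|f_i(u_i)|\le|f_i(V_i')|$. Therefore
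\[
|D_i|\le|f_i(V_i)|+|f_i(V_i')|,
\]
and so $\Pr(|D_i|>2s)\le2\Pr(|Y_i|>s)$. As $f(R)-m(u)=D-\Ex D$,
Lemma \ref{lem:standard} yields
\begin{equation}
\label{eq:step2}
\sigma_p\bigl(f(R)-m(u)\bigr)\le2\sigma_p(\ve D)\le8\sigma_p(Y).
\end{equation}

\textbf{Step 3.} Let $a>8\sigma_p(Y)$ and $F(v):=\|f(v)\|_T+a$ for $v\in I^n$.
With $u$ still fixed, choose $t\in T$ such that $\|m(u)\|_T=|\langle t,m(u)\rangle|$.
Then
\[
\frac{\|m(u)\|_T}{F(R)}
\le\frac{\|f(R)\|_T+|\langle t,f(R)-m(u)\rangle|}{\|f(R)\|_T+a}
\le1+\frac{|\langle t,f(R)-m(u)\rangle|}{a}.
\]
Since $t$ is not random, \eqref{eq:step2} shows that the right-hand side has
$L_p$-norm at most $2$. In other words,
\[
\|m(u)\|_T^p\le\frac{2^p}{K_n(F^{-p})(u)}\qquad\text{for every }u\in I^n .
\]
We integrate with respect to $\mu^n$ and apply Proposition \ref{prop:rh} to
$g=F^{-p}$. Together with Jensen's inequality this gives
\[
M_p(m(U))\le2\exp\Bigl(\int\log F\,d\nu^n\Bigr)\le2\int F\,d\nu^n
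\le2\Bigl(\frac76M_1(Y)+a\Bigr).
\]
The last inequality is Lemma \ref{lem:standard}(ii) for first moments, which
applies because $\nu$ is symmetric and $\nu\le\frac76\lambda$. It remains to let
$a\downarrow8\sigma_p(Y)$ and use \eqref{eq:step1}.
\end{proof}

\section{From doubling of moments to squaring of tails}
\label{sec:doubling}

The last lemma is the usual Paley--Zygmund argument. Regular growth of moments is
translated into a condition on tails in a similar way in \cite{LT} and \cite{Me}.

\begin{lemma}
\label{lem:tails}
Let $\alpha\ge1$ and $\beta:=2\alpha$. If a random variable $Z$ satisfies
$\|Z\|_{2q}\le\alpha\|Z\|_q<\infty$ for all $q\ge2$, then
\[
\Pr(|Z|>\beta^3s)\le\beta^4\,\Pr(|Z|>s)^2\qquad\text{for all }s\ge0 .
\]
\end{lemma}

\begin{proof}
Let $r:=\Pr(|Z|>s)$. The left-hand side is at most $r$, which settles the cases
$r=0$ and $r\ge\beta^{-4}$. Otherwise $r=\beta^{-2q}$ for some $q>2$, and by the
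Cauchy--Schwarz inequality
\[
\|Z\|_{2q}\le\alpha\bigl(s+\|Z\ind_{\{|Z|>s\}}\|_q\bigr)
\le\alpha s+\alpha r^{1/(2q)}\|Z\|_{2q}=\alpha s+\tfrac12\|Z\|_{2q}.
\]
Thus $0<\|Z\|_{2q}\le\beta s$, and Markov's inequality gives
$\Pr(|Z|>\beta^3s)\le\beta^{-4q}=r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y$ have independent symmetric coordinates with
$\Pr(|Y_i|>s)=\Pr(|X_i|>s)^{1/2}$ for $s\ge0$. By Lemma \ref{lem:tails},
\[
\Pr(|Y_i|>\beta^3s)\le\beta^2\,\Pr(|X_i|>s),
\]
and in particular $Y_i\in L_p$. We apply in turn Lemma \ref{lem:standard}(i),
Theorem \ref{thm:square} for the pair $\ve X$, $Y$, Lemma \ref{lem:standard}(ii),
and Lemma \ref{lem:standard}(i) once more:
\begin{align*}
M_p(X)\le2M_p(\ve X)&\le2^8\bigl(M_1(Y)+\sigma_p(Y)\bigr)\\
&\le2^8\beta^5\bigl(M_1(\ve X)+\sigma_p(\ve X)\bigr)
\le2^9\beta^5\bigl(M_1(X)+\sigma_p(X)\bigr).
\end{align*}
Since $2^9\beta^5=2^{14}\alpha^5$, the theorem follows.
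\end{proof}

\end{document}
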